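# Double-logarithmic scaling of eigenstates in the strongly multifractal random unitary ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strongly multifractal random unitary matrix (SRUM) ensemble is a kicked rotor with hopping of order $1/(r\ln r)$. First-order renormalization predicts that its eigenstate moments are powers of $\ln N$. We determine their asymptotics rigorously, at every kick strength $K$, and find a different law: $\langle P_q\rangle=(\ln\ln N)^{-1/2+o(1)}$ for all $q>1$. The logarithms of the intensities obey a half-normal limit law, and the mean entropy is asymptotic to $2\sqrt{K\ln\ln N}$. For $q<1$ the moments grow at least as a power of $\ln N$, so the logarithmic dimensions vanish exactly from $q=1$ onwards. The predicted decay of the return probability also fails. The mechanism is a symmetric random walk performed by the logarithm of an eigenstate's charge.

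*Introduction.—* Critical eigenstates $\varphi$ are characterized by their moments $P_q=\sum_y|\varphi(y)|^{2q}$. To model the Anderson transition in infinite dimension, Chen, Giraud, Gong and Lemarié [1,2] introduced two ensembles with hopping of order $1/(r\ln r)$. One is Hermitian, with independent random hoppings. The other is the SRUM, whose hopping is deterministic and on which their largest simulations were run. A first-order calculation in $K$ gave, for $q>1/2$,

$$\langle P_q\rangle\sim(\ln N)^{-d_q(q-1)},\qquad d_q=\frac{K\,\Gamma(q-\frac12)}{\sqrt\pi\,\Gamma(q)}. \tag{1}$$

They also predicted a return probability decaying as $(\ln t)^{-d_2}$.

Exponentiating the first order assumes that resonances act in the same way at all scales. With deterministic hopping, however, a state couples to distant sites through its *charge*, the sum of its amplitudes, and resonances change this charge. The idea is due to Levitov [3], whose approximate flow equation has no normalizable fixed point for one-component charges. Related work includes correlation-induced localization [4] and a hierarchical model with Cauchy fixed points [5]. For other singular kicks, a recent sigma-model analysis finds agreement with independent hoppings [6]. We know of no treatment of the large-$N$ limit of the SRUM that controls all orders in $K$.

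Here we control the charge at all scales. We use fractional moments and finite-volume criteria [7,8], and the exact solvability of Cauchy disorder and uniform phases [9]. A barrier argument for power-law hopping appears in [10].

*Model and results.—* On the ring $-N/2<y\le N/2$, let $U=\mathrm{diag}(e^{i\Phi_y})\,W$, with independent uniform phases $\Phi_y$. The kick is $W_{yz}=W(y-z)$, where

$$W(r)=\frac1N\sum_{l=1}^N e^{irx_l}L(x_l)^{iK},\qquad L(x)=-\ln\Big(\lambda\sin\frac x2\Big),$$

with $x_l=(2l-1)\pi/N$ and $0<\lambda<1$. Up to a diagonal gauge this is the SRUM of [1], on the grid used in [2] to avoid the singular point $x=0$. The matrix $W$ is unitary and symmetric.

Brackets average over disorder and eigenstates. We write $\tau=\ln\ln N$, and $\mathcal N$ denotes a standard normal variable. Constants $C,c$ never depend on $N$.

**Theorem.** *Fix $K>0$ and let $N\to\infty$.*

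*(a) For every $q>1$,*
$$\langle P_q\rangle=(\ln\ln N)^{-1/2+o(1)}. \tag{2}$$

*(b) Choose an eigenstate $\varphi$ uniformly, and a site $y$ with probability $|\varphi(y)|^2$. Then $-\ln|\varphi(y)|^2/\sqrt{2\pi K\tau}$ converges in distribution to $|\mathcal N|$. The entropy $\mathcal S=-\sum_y|\varphi(y)|^2\ln|\varphi(y)|^2$ satisfies*
$$\langle\mathcal S\rangle=(2+o(1))\sqrt{K\ln\ln N}. \tag{3}$$

*(c) For every $\frac12<q<1$ there is $c>0$ such that $\langle P_q\rangle\ge(\ln N)^c$ for large $N$.*

Thus $d_q=0$ for $q\ge1$, at every $K$. The typical dimensions for $q>1$ vanish too, since $\ln P_q\ge-(q-1)\mathcal S$. This does not conflict with the simulations of [1]: for $K=0.05$ and $N\le2^{18}$ one has $K\tau<0.13$, far from the asymptotic regime.

*Random walk of the charge.—* Let $\Omega=\mathrm{diag}(\omega_y)$ have independent uniform phases. Let $\psi$ solve $(\Omega-W)\psi=0$ away from the origin, with $\psi(0)=1$, and put $Z=\|\psi\|^2$. Spectral averaging [11] gives, for any $F\ge0$,

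$$\mathbb E\sum_\alpha|\varphi_\alpha(0)|^2\,F\big(\varphi_\alpha/\varphi_\alpha(0)\big)=\mathbb E\,F(\psi). \tag{4}$$

Indeed, fix the phases off the origin. Almost every $\theta$ is an eigenphase for exactly one value of $\Phi_0$. The eigenvector is then $\psi$, with $\omega_y=e^{i(\theta-\Phi_y)}$, and the Jacobian is $d\theta/d\Phi_0=|\varphi_\alpha(0)|^2$. (The spectrum is almost surely simple: the characteristic polynomial is affine in each $e^{i\Phi_y}$, hence square-free.)

By translation invariance, $\langle P_q\rangle=\mathbb E Z^{1-q}$, and $-\ln|\varphi(y)|^2$ in (b) has the law of $\ln Z$.

Let $n$ be the largest integer with $n2^n\le N$, so that $\ln n=\tau+O(1)$. For $j\le n$, let $\psi_j$ solve the same problem as $\psi$ with the matrix restricted to $B_j=[-2^j,2^j]$. Set $\psi_{n+1}=\psi$. The charge and the outgoing field are

$$a_j=\sum_y\psi_j(y),\qquad e_j=(W\psi_j)_{B_j^c}.$$

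Let $j_*$ be a large constant. Given independent standard Cauchy variables $X_j$, define

$$\gamma_j=\frac K{2j},\qquad Y_j=\cos\gamma_j+X_j\sin\gamma_j,\qquad \Sigma_j=\sum_{j_*\le i<j}\ln|Y_i|.$$

**Proposition.** *The $X_j$ can be constructed so that $(X_j)_{j\ge k}$ is independent of $\psi_k$. There are events $\mathcal G_k$, variables $G_k\ge0$ and nondecreasing variables $H_j\ge0$ such that, uniformly in $N$ and for $2j_*\le k\le j\le n$:*

*(i) $\mathbb P(\mathcal G_k^c)\le Ck^{-0.03}$, and on $\mathcal G_k$*
$$\big|\ln|a_j/a_k|-(\Sigma_j-\Sigma_k)\big|\le1,\qquad \|e_j\|\le C2^{-j/2}|a_j|,$$
$$\|\psi_{j+1}-\psi_k\|\le(1+H_j)\max_{k\le i\le j}|a_i|.$$

*(ii) $|a_k|\le e^{G_k}$ and $\|\psi_k\|,\|\psi_{k+1}\|\le e^{G_k}(1+H_k)$. Moreover, for $t\ge2$,*
$$\mathbb EG_k^2+\mathbb E\ln^-|a_k|\le k^{o(1)},\qquad \mathbb P(H_j>t)\le C\,\frac{\ln j\,\ln(jt)}{t}.$$

*(iii) $\mathbb P(\mathcal G_k\cap\{Z<|a_j|^2/t\})\le8/t+Cj^{-1/2}$.*

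Here $\ln^-x=\max(0,-\ln x)$. The proof is in the Supplemental Material below.

*Eigenstate moments.—* Since $Y_j$ is Cauchy with complex parameter $e^{i\gamma_j}$,

$$\mathbb E|Y_j|^u=\cos u\gamma_j+\sin u\gamma_j\,\tan\frac{\pi u}2,\qquad|u|<1. \tag{5}$$

This is even in $u$, so the steps of $\Sigma$ are symmetric, with variance $\gamma_j(\pi-\gamma_j)$. Hence $\mathrm{Var}\,\Sigma_n=\pi K\tau/2+O(1)$. The increments $\Sigma_{2j}-\Sigma_j$ have variance of order one and uniformly exponential tails.

Let $M_k$ be the maximum of $\Sigma_j-\Sigma_k$ over $k\le j\le n$, and $\tilde M_k$ the maximum over $j=k,2k,4k,\dots$ only. Suppose $\ln k=o(\tau)$. By Donsker's theorem and Doob's inequality, both maxima, divided by $\sqrt{\pi K\tau/2}$, converge to $|\mathcal N|$ in distribution, and their means converge. Also, for $x\ge0$,

$$\mathbb P(M_k\le\ln\tau)\ge\frac c{\sqrt\tau},\qquad \mathbb P(\tilde M_k\le x)\le C\,\frac{x+\ln\tau}{\sqrt\tau}. \tag{6}$$

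Both bounds follow from reflection at the first passage and the Berry–Esseen theorem. For the second, the overshoot is at most $C\ln\tau$ outside probability $\tau^{-2}$.

Apply (iii) with $t=\tau^3$ at the $O(\tau)$ points $j=k,2k,\dots$, and note that $\mathbb P(H_n>\tau^5)\le C\tau^{-2}$. Outside probability $C(k^{-0.03}+\tau^{-2})$,

$$\ln|a_k|+\tilde M_k-C\ln\tau\ \le\ \tfrac12\ln Z\ \le\ G_k+M_k+C\ln\tau. \tag{7}$$

*Proof of (b).* Taking $k=\lceil\ln\tau\rceil$ in (7) gives the limit law. Fatou's lemma then gives the lower bound in (3).

For the upper bound, let $\kappa$ be the first power of two for which $\mathcal G_\kappa$ holds, or $\kappa=n$ if there is none. By (i) and (ii),
$$\tfrac12\ln Z\le G_\kappa+|\Sigma_\kappa|+\max_j\Sigma_j+\ln(1+H_n)+C.$$
Since $\mathbb P(\kappa=k)\le Ck^{-0.03}$, Cauchy–Schwarz gives $\mathbb E(G_\kappa+|\Sigma_\kappa|)\le C$. Finally, $\mathbb E\ln(1+H_n)\le C\ln\tau$. ∎

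*Proof of (a).* Take $k=\lceil\tau^{40}\rceil$. As $\tilde M_k$ is independent of $a_k$, Eqs. (6) and (7) give
$$\mathbb EZ^{1-q}\le\frac1\tau+\mathbb P\Big(\ln Z\le\frac{\ln\tau}{q-1}\Big)\le C\,\frac{\mathbb E\ln^-|a_k|+\ln\tau}{\sqrt\tau}\le\tau^{-1/2+o(1)}.$$

For the lower bound, fix $\varepsilon>0$ and take $k_0=\lceil\ln\tau\rceil$ and $k=\lceil e^{(\ln\tau)^2}\rceil$. Between $k_0$ and $k$ the walk has variance of order $(\ln\tau)^2$. With probability at least $c(\varepsilon)$, it stays less than $\frac\varepsilon2\ln\tau$ above its start and ends more than $8\ln\tau$ below it. By (i) and (ii), applied from $k_0$,
$$\mathbb P\big(\|\psi_k\|\le\tau^\varepsilon,\ |a_k|\le\tau^{-7}\big)\ge c(\varepsilon).$$

The event $M_k\le\ln\tau$ is independent of this one. Intersecting further with $\mathcal G_k\cap\{H_n\le\tau^5\}$ costs only $O(\tau^{-2})$. So with probability at least $c(\varepsilon)\tau^{-1/2}$,

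$$\|\psi_n\|,\ \|\psi\|\le2\tau^\varepsilon,\qquad\|e_n\|\le C2^{-n/2}. \tag{8}$$

As $\varepsilon$ is arbitrary, (2) follows. ∎

*Proof of (c).* Take $k=\lceil\sqrt n\rceil$ and a small fixed $v>0$. By (5) and the Gärtner–Ellis theorem, $\Sigma_n-\Sigma_k>v\tau$ with probability at least $e^{-Av^2\tau}$, where $A$ does not depend on $v$. Independently, $|a_k|\ge e^{-v\tau/2}$ with probability tending to one, by (i) and (ii) applied from $\lceil\ln\tau\rceil$.

Use (iii) with $j=n$ and $t=e^{2Av^2\tau}$. If $Av^2<0.01$, all exceptional probabilities are $o(e^{-Av^2\tau})$. Hence
$$\mathbb EZ^{1-q}\ge c\,\exp\{[(1-q)(v-2Av^2)-Av^2]\tau\},$$
and the exponent is positive for small $v$. ∎

*Wave packet dynamics.—* With $z=1-1/t$, define the time-averaged return probability $\bar R_0(t)=(1-z^2)\sum_{s\ge0}z^{2s}|(U^s)_{00}|^2$.

**Corollary.** *As $t\to\infty$, uniformly in $N$, $\ \mathbb E\bar R_0(t)\ge(\ln\ln t)^{-1/2-o(1)}$.*

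This excludes decay as any power of $\ln t$.

*Proof.* Define $\psi^z$ like $\psi$, with $zW$ in place of $W$, and let $\sigma=(W\psi^z)(0)$. Unitarity gives $1-z^2|\sigma|^2=(1-z^2)\|\psi^z\|^2$. By Parseval's identity and an average over $\omega_0$,
$$\mathbb E\bar R_0=(1-z^2)\,\mathbb E|\omega_0-z\sigma|^{-2}=\mathbb E\|\psi^z\|^{-2}.$$

The inverse of $\Omega-zW$, restricted to the sites $y\ne0$, has operator norm at most $t$. Therefore $\|\psi^z\|\le2\|\psi_j\|+t\|e_j\|$, and likewise $\|\psi^z\|\le2\|\psi\|$.

Take $j=\lceil3\log_2t\rceil$. If $j\le n$, the derivation of (8) applies with $(j,\ln j)$ in place of $(n,\tau)$ and gives the claim. Otherwise $N\le t^4$, and we use $\mathbb E\bar R_0\ge\langle P_2\rangle/4$ together with (2). ∎

*Conclusion.—* Resonances raise and lower the logarithm of the charge symmetrically, and the norm of a state records the running maximum. The exponent $1/2$ in (2) is the persistence exponent of this walk, which explains its independence of $K$ and $q$.

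We have not determined the $o(1)$ in (2), and our results do not concern the Hermitian ensemble of [1]. For $\frac12<q<1$, Eq. (5) suggests $d_q=K|\tan\pi q|$. This remains a conjecture; only the bound (c) is proved.

# Supplemental Material

Matrix norms are Hilbert–Schmidt norms, and subscripts denote restrictions to sets of sites. The symbol $\mathbb E_E$ averages over the phases in $E$. The exponent $p\in(0,1)$ is arbitrary unless specified, and constants may depend on it.

## I. THE HOPPING KERNEL

Choose $\kappa_0>0$ with $\lambda\cosh(\kappa_0/2)<1$. Then $L^{iK}$ is bounded and analytic for $0<\mathrm{Re}\,x<2\pi$, $0\le\mathrm{Im}\,x\le\kappa_0$. Shift the contour in its Fourier coefficients and apply Poisson summation, in the Abel sense. For $0<r<N$ this gives

$$W(r)=\int_0^{\kappa_0}\mu(\kappa)\,\frac{e^{-\kappa r}-e^{-\kappa(N-r)}}{1+e^{-\kappa N}}\,d\kappa+O\big(e^{-\kappa_0\min(r,N-r)}\big).$$

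With $\Lambda=-\ln(\lambda\sinh\frac\kappa2)$, the density is
$$\mu=\frac i{2\pi}\Big[\big(\Lambda-\tfrac{i\pi}2\big)^{iK}-\big(\Lambda+\tfrac{i\pi}2\big)^{iK}\Big]=\frac{iK}2\Lambda^{iK-1}\big(1+O(1/\Lambda)\big).$$

Consequently, for $2\le r\le3N/4$,
$$|W(r)|\le\frac C{r\ln r},\qquad|W(r+1)-W(r)|\le\frac C{r^2\ln r}, \tag{S1}$$
and for $2\le r\le2^n$,
$$W(r)=\frac{iK(\ln r)^{iK}}{2r\ln r}\big(1+O(1/\ln r)\big). \tag{S2}$$

Summing (S1), we find for any arc $I$ that $\|W_{I^cI}\|\le C$. If $F$ is at distance at least $d\ge2$ from $I$, then
$$\|W_{FI}\|^2\le C\min\Big\{\frac1{\ln d},\ \frac{\ln(2+|I|/d)}{\ln^2d}\Big\}. \tag{S3}$$

Finally, let $r=2^j$, $w_0=(\ln r)^{iK}$, and let $I\subset B_n$ be an interval with $r/j\le|I|\le r$. Then
$$\|(W-w_0)\mathbf 1_I\|\le C\sqrt{|I|}\,\frac{\ln j}j. \tag{S4}$$
Indeed, $L^{iK}=w_0+O(\ln j/j)$ for $j^{-3}\le r|x|\le j^3$, with $x$ taken modulo $2\pi$. The other momenta carry a fraction $O(j^{-2})$ of $\|\mathbf 1_I\|^2$.

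## II. ELIMINATING SITES

For a set $E$ of sites, let $R_E=((\Omega-W)_{EE})^{-1}$, padded with zeros. It exists almost surely and is symmetric. The matrix
$$S^E=(W+WR_EW)_{E^cE^c}$$
is symmetric and unitary, because $u=f+R_EWf$, for $f$ on $E^c$, satisfies $(Wu)_E=\Omega u_E$.

**Flux.** For $f$ on $E$, take norms in $\Omega R_Ef=(WR_Ef)_E+f$. This gives
$$\|(WR_Ef)_{E^c}\|^2=\mathrm{Re}\,F,\qquad F=\|f\|^2+2f^\dagger WR_Ef. \tag{S5}$$
Under $\Omega\to\Omega/z$, the function $F$ is holomorphic for $|z|<1$, with $\mathrm{Re}\,F\ge0$ and $F(0)=\|f\|^2$. For $|z|=1$ this substitution preserves the law of $\Omega$. So the mean of (S5) is at most $\|f\|^2$.

**Elimination in stages.** Let $E'$ be disjoint from $E$, and let $\mathcal R=((\Omega-S^E)_{E'E'})^{-1}$. For $f$ on $E'$ and any matrix $M$,
$$S^{E\cup E'}=S^E+S^E\mathcal RS^E,\qquad MR_{E\cup E'}f=M^E\mathcal Rf, \tag{S6}$$
where the first identity holds outside $E\cup E'$, and $M^E=(M+MR_EW)_{\cdot E'}$. For deterministic $M$, the flux bound applied to its rows gives
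$$\mathbb E\|M^E\|^2\le2\|M\|^2. \tag{S7}$$

Under $\Omega_{E'}\to\Omega_{E'}/z$, the term $S^E\mathcal RS^E$ is bounded, holomorphic and zero at $z=0$. Its $\mathbb E_{E'}$-mean therefore vanishes. By unitarity, for $F,F'$ outside $E\cup E'$,
$$\mathbb E_{E'}\|(S^{E\cup E'}-S^E)_{F\cdot}\|^2=\|S^E_{FE'}\|^2,\qquad \mathbb E_{E'}\|S^{E\cup E'}_{FF'}\|^2\le\|S^E_{F,F'\cup E'}\|^2. \tag{S8}$$
The transposed statements also hold.

**A priori bound.** If the matrices $M,f$ do not depend on the phases in $E'$, then
$$\mathbb P_{E'}(\|M\mathcal Rf\|>t)\le\frac{C\|M\|\|f\|}t,\qquad\mathbb E_{E'}\|M\mathcal Rf\|^p\le C\|M\|^p\|f\|^p. \tag{S9}$$

To see this, recall Kolmogorov's theorem [11]: a holomorphic $F$ with $\mathrm{Re}\,F\ge0$ and $F(0)>0$ has $|F|>t$ on a fraction at most $CF(0)/t$ of the unit circle. For a row $M$ and a column $f$, apply it after polarization to $g^\dagger(1+zQ)(1-zQ)^{-1}g$, with the contraction $Q=\Omega^{-1}_{E'}S^E_{E'E'}$. For matrices, contract both sides with Gaussian vectors $g,h$, and use that $|g^TXh|\ge c\|X\|$ with probability at least $c$.

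## III. SCREENING BY A LAYER

Let $I^d$ be the $d$-neighborhood of an arc $I$. The transmission through the surrounding layer is
$$T(I,d)=\big(S^{I^d\setminus I}\big)_{(I^d)^c,\,I}.$$

**Lemma 1.** *For every $K$, every arc $I$ and $d\ge2$,*
$$\mathbb E\|T(I,d)\|^p\le C\,\big[\ln(2+|I|/d)\big]^{p/2}(\ln d)^{-p}.$$

*Proof. Step 1: the transmission tends to zero.* By (S8), $\mathbb E\|T(I,d)\|^2$ is bounded and nonincreasing in $d$.

Eliminate successive layers $J_1,J_2,\dots$ of width $l$, and call $S^m$ the result after $m$ layers. Then $S^m_{II}$ is a martingale. By (S8), its squared increments have total mean at most $\|W_{II^c}\|^2\le C$.

The term of first order in $\Omega^{-1}$ in the next increment is $\sum_{y\in J_{m+1}}\omega_y^{-1}v_yv_y^T$, where $v_y=S^m_{Iy}$. By Parseval's identity, the conditional mean square of that increment is at least
$$\sum_y\|v_y\|^4\ge\|S^m_{IJ_{m+1}}\|^4/(2l).$$
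Hence for any integer $m_0$, some $m<m_0$ has $\mathbb E\|S^m_{IJ_{m+1}}\|^4\le Cl/m_0$.

The part of $T(I,ml)$ that lands beyond $J_{m+1}$ has mean square at most $C/\ln l$, by (S8) and (S3). So for $d\ge m_0l$,
$$\mathbb E\|T(I,d)\|^2\le C\sqrt{l/m_0}+C/\ln l.$$
Thus $t(d)=\sup_{I,N}\mathbb E\|T(I,d)\|^p$ tends to zero.

*Step 2: squaring.* Split the layer into nested layers $J_1,J_2,J_3$, of widths $d'$, $d-2d'$, $d'$, where $d'=\lfloor d/3\rfloor$. Let $O$ be the exterior, $S'=S^{J_1\cup J_3}$, and $\epsilon=\|W_{O\cup J_3,\,I\cup J_1}\|$. By (S8), each of
$$(S'-S^{J_1})_{\cdot I},\qquad(S'-S^{J_3})_{O\cdot},\qquad S^{J_1}_{OI}$$
has mean square at most $\epsilon^2$.

Now eliminate $J_2$:
$$T(I,d)=S'_{OI}+S'_{OJ_2}\mathcal R\,S'_{J_2I}.$$
Up to the errors just bounded, the factors beside $\mathcal R$ are blocks of the transmissions through $J_3$ and $J_1$. These two transmissions are independent and have bounded mean squares. So (S9) and Cauchy–Schwarz give
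$$\mathbb E\|T(I,d)\|^p\le C\,t(d')^2+C\epsilon^p. \tag{S10}$$

With Step 1 and the first bound in (S3), this yields $t(d)\le\frac12t(d')+C(\ln d)^{-p/2}$ for large $d$. Hence $t(d)\le C(\ln d)^{-p/2}$. Insert this in (S10) and use the second bound in (S3). ∎

## IV. ADDING ONE SHELL

Let $\mathcal F_j$ be generated by the phases in $E_j=B_j\setminus\{0\}$ and by the auxiliary variables $X_i'$, $i<j$, of Sec. V. From now on $J_j$ denotes the outermost $\lfloor2^j/j^2\rfloor$ sites at each end of $B_{j+1}$. Define the weight $g(y)=i|y|$ on $J_i$ for $j_*\le i<n$, and $g(y)=|y|$ elsewhere.

We measure the part of $e_j$ not explained by the charge through
$$\rho_j=e_j-a_j(W\delta_0)_{B_j^c},\qquad\beta_j=j2^{-j/2}\|g\rho_j\|,\qquad m_j=|a_j|+\beta_j.$$

Write $r=2^j$, $A=B_{j+1}\setminus B_j$, $O=B_{j+1}^c$, $J=J_j$ and $R=R_{E_{j+1}}$. By (S1),
$$\|e_j\|+j\|(e_j)_J\|\le\frac{Cm_j}{j\sqrt r},\qquad\|\rho_j\|\le\frac{\beta_j}{j\sqrt r}. \tag{S11}$$

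The defining equations give $\phi:=\psi_{j+1}-\psi_j=R(e_j)_A$. Put $\eta_j=\|\phi\|/m_j$, $Q_j=\mathbf 1^TR(W\delta_0)_A$, and, with $0/0=0$,
$$\xi_j=\eta_j+\frac{|a_{j+1}-a_j|+(\beta_{j+1}-\frac34\beta_j)_+}{m_j}+\frac{|a_{j+1}-(1+Q_j)a_j|}{\beta_j}.$$

**Lemma 2.** *For $j_*\le j<n$, we have $\mathbb P(\eta_j>t)\le C/(jt)$. There is an $\mathcal F_j$-measurable $\zeta_j$ with*
$$\mathbb E[\xi_j^p\,|\,\mathcal F_j]\le(\zeta_j/j)^p,\qquad\mathbb E\zeta_j^2\le C\ln j.$$

*Proof.* We have $a_{j+1}-a_j=\mathbf 1^T\phi$ and $a_{j+1}-(1+Q_j)a_j=\mathbf 1^TR(\rho_j)_A$. Also
$$\rho_{j+1}=(\rho_j)_O+\big(W\phi-W\delta_0\,\mathbf 1^T\phi\big)_O.$$

Let $\Theta$ have entries $g(y)[W(y-z)-W(y)]$ for $|y|>3r$ and $z\in B_{j+1}$. By (S1), $\|\Theta\|\le Cr/j$. For $2r<|y|\le3r$ we use $g\le3r$. Together these give
$$\beta_{j+1}\le\tfrac34\beta_j+C|\mathbf 1^T\phi|+Cjr^{-1/2}\|\Theta\phi\|+Cj\sqrt r\,\|(W\phi)_O\|.$$

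On $E_{j+1}$, the row $\mathbf 1^T$, the identity and $jr^{-1/2}\Theta$ all have norm at most $C\sqrt r$. Apply (S6), (S7) and (S9) with $E=E_j$ and $E'=A$, and use (S11). This bounds $\eta_j$ and every contribution to $\xi_j$ except the last term of the display.

For that term, split the source into $(e_j)_J$ and $f=(e_j)_{A\setminus J}$. The first part is treated as before, since $\|W_{OB_{j+1}}\|\le C$ and (S11) supplies an extra factor $1/j$.

For $f$, eliminate $J\cup E_j$ first, and let $\Delta=\|S^{J\cup E_j}_{O,A\setminus J}\|$. By (S9),
$$\mathbb E[\|(WRf)_O\|^p\,|\,\mathcal F_j]\le C\|f\|^p\,\mathbb E_J\Delta^p.$$
By (S8), $\mathbb E_{E_j}\Delta^2\le\|T\|^2$, where $T$ is the transmission through $J$. Minkowski's inequality and Lemma 1 give
$$\big[\mathbb E(\mathbb E_J\Delta^p)^{2/p}\big]^{p/2}\le\mathbb E\|T\|^p\le C(\sqrt{\ln j}/j)^p.$$
So we may include $Cj(\mathbb E_J\Delta^p)^{1/p}$ in $\zeta_j$. ∎

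Since $\psi-\psi_j=R_{\{0\}^c}\,e_j$, the same use of (S7) and (S9) gives, for deterministic $M$ and $j\le n$,
$$\mathbb P\big(\|M(\psi-\psi_j)\|>t\,m_j\big)\le\frac{C\|M\|}{t\,j\,2^{j/2}}. \tag{S12}$$

## V. THE CAUCHY FACTOR

**Lemma 3.** *There is a standard Cauchy variable $X_j$, depending only on the phases in $A$ and on an auxiliary Cauchy variable $X_j'$, such that $\epsilon_j=|1+Q_j-e^{-i\gamma_j}Y_j|$ satisfies*
$$\mathbb E\min(1,\epsilon_j)\le j^{-4/3+o(1)}.$$

*Proof.* Call a variable *negligible* if it obeys this bound. We use that $\min(1,|x|)$ is subadditive and at most $|x|^p$.

Divide $A$ into $2\nu$ intervals $I$ of length $r/\nu$, where $\nu\asymp j^{1/3}$ is a power of two. By (S2),
$$(W\delta_0)_A=iw_0\sum_Ic_I\mathbf 1_I+h,\qquad\|h\|\le\frac C{j\nu\sqrt r},$$
with $0<c_I\le C/(jr)$. Since $\sum_{y\in A}K/(2|y|\ln r)=(K/j)(1+O(1/r))$, we may require $\sum_Ic_I|I|=2\gamma_j$. The term $\mathbf 1^TRh$ is negligible by (S9).

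Let $v_I=(WR_I\mathbf 1_I)_{I^c}$ and $u_I=\|v_I\|/\sqrt{|I|}$. We claim that
$$\mathbb Eu_I^p\le j^{-p+o(1)}. \tag{S13}$$
Split $I$ into end layers of width $d=\lfloor|I|/j^2\rfloor$ and a core $I'$. The layers' contribution to $v_I$ has mean square at most $2d$, by (S5). The core contributes $T(I',d)\mathcal R\mathbf 1_{I'}$, which is bounded by (S9) and Lemma 1. This proves (S13).

Restrict the vectors $\mathbf 1$ and $v_I$ to $E_{j+1}\setminus I$. The resolvent identity and the symmetry of $R_I$ give
$$\mathbf 1^TR\,\mathbf 1_I=\mathbf 1_I^TR_I\mathbf 1_I+(\mathbf 1+v_I)^TR\,v_I.$$
Condition on the phases in $I$. By (S9), $c_I$ times the last term has tail at most $Cs_I/t$, where
$$s_I=\frac{u_I}{j\sqrt\nu}+\frac{u_I^2}{j\nu}.$$
Use exponent $p$ for the first part of $s_I$ and $p/2$ for the second, with $p$ close to one. By (S13), the truncated mean of the sum over $I$ is at most $\nu^{1/2}j^{-3/2+o(1)}$, so this sum is negligible.

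By (S4) and (S9), replacing $w_0\mathbf 1_I^TR_I\mathbf 1_I$ with $\mathbf 1_I^TWR_I\mathbf 1_I$ is also negligible. So, up to negligible terms,
$$Q_j=i\gamma_j(F-1),\qquad F=\frac1{2\gamma_j}\sum_Ic_I\big(|I|+2\,\mathbf 1_I^TWR_I\mathbf 1_I\big).$$

As in (S5), $F$ extends holomorphically to $|z|<1$ with $\mathrm{Re}\,F\ge0$ and $F(0)=1$. Define $X_j=-\mathrm{Im}\,F+X_j'\,\mathrm{Re}\,F$. For $t>0$, the mean value property gives
$$\mathbb Ee^{itX_j}=\mathbb Ee^{-tF}=e^{-t},$$
so $X_j$ is exactly standard Cauchy.

By (S5), $\gamma_j\,\mathrm{Re}\,F\le C\sum_Iu_I^2/(j\nu)$. This is negligible as above, also after multiplication by $X_j'$. Thus $1+Q_j=1-i\gamma_j+\gamma_jX_j$ up to negligible terms. The right side equals $e^{-i\gamma_j}Y_j+O(\gamma_j^2(1+|X_j|))$. ∎

## VI. PROOF OF THE PROPOSITION

**Part (ii).** Define
$$G_k=\ln(\|\psi_{j_*}\|+m_{j_*})+\sum_{j_*\le j<k}\ln(1+3\xi_j).$$
Since $m_{j+1}\le(1+\xi_j)m_j$, we have $m_j\le e^{G_k}$ for $j\le k$.

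The first term of $G_k$ has bounded second moment, by (S9) and $m_{j_*}\le C\|\psi_{j_*}\|$. Each summand and its square are at most $C\xi_j^p$. Split the sum into its predictable and martingale parts. By Lemma 2, both have $L^2$ norm at most $k^{1-p+o(1)}$. As $p<1$ is arbitrary, $\mathbb EG_k^2\le k^{o(1)}$.

Under $\Omega\to\Omega/z$, the charge $a_k$ is rational in $z$, holomorphic in the disc, and equal to $1$ at $z=0$. Jensen's formula gives $\mathbb E\ln|a_k|\ge0$. Hence $\mathbb E\ln^-|a_k|\le\mathbb EG_k$.

Put $\eta_n=2n^{0.2}\|\psi-\psi_n\|/m_n$. By (S12) and $N\le Cn2^n$, its tail is at most $Cn^{-0.3}/t$. Let $H_j=\sum_{j_*\le i\le j}\eta_i$. The bounds on $\|\psi_k\|$ and $\|\psi_{k+1}\|$ follow from the triangle inequality. The tail bound on $H_j$ follows by truncating each $\eta_i$ at $t$.

**Part (i).** We may assume that $k$ is large. Fix $p=0.99$ and let $b_j=\beta_j/|a_j|$.

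*Starting the approximation.* Let $\sigma$ be the first $j\in[k/2,k]$ with $b_j\le1$. If there is none, then $\beta_{j+1}\le\frac34(1+3\xi_j)\beta_j$ throughout this range, so $|a_k|\le(3/4)^{k/2-1}e^{G_k}$. By (ii), this has probability at most $k^{-1+o(1)}$.

*Propagating it.* Let $\mathcal L_j$ be the event that $\sigma\le j$ and that, for all $\sigma\le i<j$,
$$\zeta_i\le i^{0.6},\qquad b_i\le i^{0.2},\qquad|a_{i+1}/a_i|\ge i^{-0.05}.$$
Let $\mathcal L_j'$ require in addition the first two conditions at $i=j$. Both events are $\mathcal F_j$-measurable.

With $u=\xi_j(1+b_j)$, we have $\beta_{j+1}/|a_j|\le\frac34b_j+u$ and $|a_{j+1}/a_j|\ge1-u$. Distinguish the cases $u\le0.1$ and $u>0.1$. On $\mathcal L_{j+1}\cap\{\sigma\le j\}$ we obtain
$$b_{j+1}\le\tfrac56b_j+8j^{0.05}\xi_j(1+b_j)^2\le\tfrac56b_j+8j^{0.05}\xi_j+24j^{0.25}\xi_jb_j.$$

By Lemma 2, $\mathbb E\xi_j^p\le j^{-p+o(1)}$, and on $\mathcal L_j'$ also $\mathbb E[\xi_j^p|\mathcal F_j]\le j^{-0.4p}$. Therefore $\bar b_j=\mathbb E[b_j^p;\mathcal L_j]$ obeys
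$$\bar b_{j+1}\le0.9\,\bar b_j+j^{-0.93}+\mathbb P(\sigma=j+1).$$
It follows that
$$\sum_{j\ge k/2}j^{-0.1}\,\bar b_j\le Ck^{-0.03}. \tag{S14}$$

*The good event.* Define $\mathcal G_k$ by requiring that $\sigma$ exists and that, for $j\ge k/2$:

1. $\zeta_j\le j^{0.6}$ and $|Y_j|\ge2j^{-0.05}$;
2. $b_j\le j^{0.2}$ whenever $\mathcal L_j$ holds;
3. $\sum_jj^{0.05}\big(\epsilon_j+\xi_jb_j\mathbf 1_{\mathcal L_j'}\big)\le\frac12$.

The first condition fails with probability at most $C\sum_j(j^{-1.2}\ln j+j^{-1.05})$, since the density of $Y_j$ near zero is $O(1/j)$. The second is controlled by Markov's inequality and (S14). For the third, truncate each term at one, and use Lemma 3 together with $\mathbb E[(\xi_jb_j)^p;\mathcal L_j']\le j^{-0.4p}\bar b_j$ and (S14). In total, $\mathbb P(\mathcal G_k^c)\le Ck^{-0.03}$.

By the definitions of $\epsilon_j$ and $\xi_j$,
$$\big|a_{j+1}/a_j-e^{-i\gamma_j}Y_j\big|\le\epsilon_j+\xi_jb_j.$$
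On $\mathcal G_k$, therefore, $\mathcal L_j'$ implies $\mathcal L_{j+1}$. By induction, $\mathcal L_j$ holds for all $\sigma\le j\le n$, and
$$\sum_{j\ge k}\big|\ln|a_{j+1}/a_j|-\ln|Y_j|\big|\le\tfrac12.$$

We also have $m_j\le2j^{0.2}|a_j|$, which bounds $e_j$ through (S11). Finally, $\|\psi_{j+1}-\psi_j\|\le(\eta_j+\xi_jb_j)|a_j|$ for $j<n$, and $\|\psi-\psi_n\|\le\eta_n|a_n|$. Summing gives the last bound in (i).

**Part (iii).** Let $r=2^j$ and $I_y=[y-2r,y+2r]$ for $|y|\le r$. By (4), translation invariance and completeness of the eigenstates,
$$\sum_{|y|\le r}\mathbb E\,\frac{|\mathbf 1_{I_y}^T\psi|^2}Z=\mathbb E\sum_\alpha\sum_{|y|\le r}|\varphi_\alpha(-y)|^2\,|\mathbf 1_{I_0}^T\varphi_\alpha|^2\le4r+1.$$
So for some $y$, the corresponding mean on the left is at most $2$.

Since $I_y\supset B_j$, we have $\mathbf 1_{I_y}^T\psi_j=a_j$. By (S12), $|\mathbf 1_{I_y}^T\psi-a_j|\le j^{-1/2}m_j$ outside probability $Cj^{-1/2}$. On $\mathcal G_k$ this error is at most $|a_j|/2$. Then $Z<|a_j|^2/t$ forces $|\mathbf 1_{I_y}^T\psi|^2/Z>t/4$, which has probability at most $8/t$. ∎
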